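\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\title{The Integrated Spectral Measure:\\ Exact Conditions and Rank Standardization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider independent random vectors whose extreme value dependence may change over time. Drees (2023) proved a functional central limit theorem for a blockwise estimator of the integrated spectral measure. We show that, under a consistency condition involving no rate, this theorem holds if and only if an explicit bias term vanishes. The number $k$ of extremes per block is arbitrary. We then prove the counterpart for rank-standardized margins, which was left open there, in every dimension. Under smoothness and bias conditions it holds if the number $J$ of blocks satisfies $J\log^2k=o(k)$, and this range cannot be enlarged. The case of a single block yields the asymptotic normality of the rank-based empirical spectral measure in dimensions greater than two.
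\end{abstract}

\section{Introduction}

Over a long observation period, both the marginal tails of a random vector and the dependence between its extremes may drift. Local estimators of such features converge slowly, but their integrals over time converge much faster. De Haan and Zhou \cite{dHZ} exploited this for the extreme value index, and Drees \cite{Drees} for the spectral measure. Drees splits the sample into $J$ blocks and uses the angles of the $k$ largest observations in each. His main result (Theorem 2.3 of \cite{Drees}) is the uniform asymptotic normality of the integrated estimator at the rate $(kJ)^{-1/2}$.

That theorem has two limitations. First, besides bias conditions, it needs $\log^3J=o(k)$, $k=o(J)$ and a further rate of smoothness. It also requires the spectral measure to be continuous in time. Second, the margins are not standardized, so only the components with the heaviest tails are visible. The version with ranks is described as an open difficulty in Section 6 of \cite{Drees}.

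The second problem is not settled even for iid data. The limit law of the rank-based empirical spectral measure was found for $d=2$ by Einmahl, de Haan and Piterbarg \cite{EdHP} and Einmahl and Segers \cite{ES}; see \cite{LS} for an expansion. For $d>2$ we know only of the concentration bounds of Cl\'emen\c{c}on et al.\ \cite{CJLSS}, and the recent test of \cite{ENZ} takes asymptotic normality for general sets as a hypothesis. The theory in arbitrary dimension \cite{EKS,BCEV} concerns tail dependence functions, that is, rectangles. The same is true of the results for heteroscedastic margins in \cite{EZ,HH}, which use ranks from the whole sample and proportional tails.

We address both limitations. Section 2 gives a necessary and sufficient condition for the conclusion of Drees' theorem, with no restriction on $k$. Section 3 proves the rank-based theorem in any dimension, for unknown and changing margins, and determines the exact range of $J$ and $k$. This range is disjoint from that of \cite{Drees}: for $k=o(J)$ the rank-based statement is false. A test is derived in Section 4, and Section 5 lists what remains open. All proofs are in Section 6.

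Some of the tools are known. Conditioning on the threshold is classical in the theory of induced order statistics \cite{Bha}. Splitting a rank statistic into an empirical term and a random set term, and enclosing the random sets by simpler ones, goes back to \cite{EdHP}; see also \cite{CJLSS}. The main new step is Lemma \ref{lem:key}, which says that in the mean the rank transformation preserves Lebesgue measure up to shifts of order $1/k$.

\subsection*{Notation}
For $x\in\R^d$, $x_\wedge$ and $x_\vee$ are the smallest and the largest coordinate, and $x_{-l}$ is $x$ without its $l$th coordinate. The arrow $\Rightarrow$ denotes weak convergence in a space of bounded functions. We write $a\lesssim b$ for $a\le Kb$ with a constant $K$. Letters $K$ and $c_0$ denote positive constants whose values may change.

\section{The estimator based on the original observations}

Let $X_t$, $t\in[0,1]$, be independent $\R^d$-valued random vectors, observed at the times $i/n$, $1\le i\le n$. We write $X_i$ for $X_{i/n}$. For integers $J=J_n$ and $k=k_n\ge1$, put
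\[
 j(r):=\lceil rJ\rceil,\qquad I_j:=\{i\mid j(i/n)=j\},\qquad m:=kJ,
\]
where $k<\min_j|I_j|$. The bandwidth of \cite{Drees} is $h_n=1/(2J)$.

In this section $X_t$ is regularly varying with spectral probability measure $S_t$, which is measurable in $t$. The radii $R_i:=\|X_i\|$ have continuous cdf's, and $\Theta_i:=X_i/R_i$. Let $\hat u_j$ be the $(k+1)$th largest radius in block $j$, and let $E_j:=\{i\in I_j\mid R_i>\hat u_j\}$. The estimator of $IS_t(A):=\int_0^tS_r(A)\,dr$ is
\[
 \widehat{IS}_t(A):=\int_0^t\frac1k\sum_{i\in E_{j(r)}}\one\{\Theta_i\in A\}\,dr .
\]
For $k=1$ and $t=1$ this is the grouping estimator of \cite{DPR}. Set $Z_n(t,A):=m^{1/2}(\widehat{IS}_t(A)-IS_t(A))$. With $Q_i(u,A):=P(\Theta_i\in A\mid R_i>u)$, define the conditional bias
\[
 B_n(t,A):=m^{1/2}\int_0^t\big(\bar S_{j(r)}(A)-S_r(A)\big)\,dr,\qquad
 \bar S_j:=\frac1k\sum_{i\in E_j}Q_i(\hat u_j,\cdot).
\]
We use two conditions.
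\begin{description}
\item[(A)] $\cA$ is a pointwise measurable VC class of Borel subsets of the unit sphere.
\item[(C)] With $\cA^*:=\{A\cap A',A\triangle A'\mid A,A'\in\cA\}$,
\[
 D_n:=\sup_{A\in\cA^*}\int_0^1\frac1k\sum_{i\in E_{j(r)}}\big|Q_i(\hat u_{j(r)},A)-S_r(A)\big|\,dr\to0\quad\text{in probability.}
\]
\end{description}
Condition (C) says that, on average, the selected observations have approximately the right angular law. Let $Z$ be the tight centered Gaussian process on $[0,1]\times\cA$ with covariance
\[
 \operatorname{Cov}(Z(s,A),Z(t,A'))=\int_0^{s\wedge t}\big(S_r(A\cap A')-S_r(A)S_r(A')\big)\,dr .
\]

\begin{theorem}\label{thm:raw}
Let $J\to\infty$, let $k\ge1$ be arbitrary, and assume (A) and (C).
\begin{enumerate}
\item[(i)] $Z_n-B_n\Rightarrow Z$.
\item[(ii)] $Z_n\Rightarrow Z$ if and only if $\sup_{t,A}|B_n(t,A)|\to0$ in probability.
\item[(iii)] If $k$ is bounded, then (i) and (ii) hold with $EZ_n$ in place of $B_n$.
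\end{enumerate}
\end{theorem}

To compare this with \cite{Drees}, let $r_j$ be the midpoint of block $j$, and let $u_j$ solve $\sum_{i\in I_j}P\{R_i>u_j\}=k$. The conditions (US), (US$^*$), (B), (IS) and (L) of that paper imply that, for some $\eps,\eta>0$ and uniformly in $j$, $i\in I_j$, $A\in\cA^*$ and $|s-1|\le\eps$,
\begin{equation}\label{eq:drees}
\begin{gathered}
 |Q_i(su_j,A)-S_{r_j}(A)|=O(\bar q_n),\qquad
 \int_0^1|S_{r_{j(r)}}(A)-S_r(A)|\,dr=o(m^{-1/2}),\\
 \Big|\sum_{i\in I_j}P\{R_i>(1\pm\eps)u_j\}-k\Big|\ge\eta k .
\end{gathered}
\end{equation}
Here $\bar q_n$ is the maximum of the three rates $q_n,q_n^*,q_n'$ used there. The rate condition (R) of \cite{Drees} reads
\[
 k=o(J),\qquad \log^3J=o(k),\qquad q_n\vee q_n^*=o\big((k\log m)^{-1}\big),\qquad \bar q_n=o(m^{-1/2}).
\]

\begin{corollary}\label{cor:raw}
Let $J\to\infty$ and assume (A). Then $Z_n\Rightarrow Z$ in each of the following cases.
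\begin{enumerate}
\item[(a)] \eqref{eq:drees} holds with $\bar q_n=o(m^{-1/2})$, and $\log J=o(k)$.
\item[(b)] Let $\bar F_j$ be the average survival function of the radii in block $j$, and let $o_j$ be the supremum of $|S_s(A)-S_t(A)|$ over $j(s)=j(t)=j$ and $A\in\cA^*$. For some $\rho>0$ and all $u$, $j$, $i\in I_j$ and $A\in\cA^*$,
\[
 |Q_i(u,A)-S_{i/n}(A)|\le K\big(\bar F_j(u)+1/n\big)^\rho .
\]
Moreover, $m=o(n^{2\rho/(1+2\rho)})$ and $J^{-1}\sum_jo_j=o(m^{-1/2})$.
\end{enumerate}
\end{corollary}

Case (a) is Drees' theorem with the first and third parts of (R) deleted and the second weakened. Case (b) allows $k=1$ and requires no continuity in time. If $t\mapsto S_t$ has bounded variation, possibly with jumps, its last condition holds for all $k=o(J)$. If $S_t$ is constant, that condition is void.

\begin{remark}
Our conventions differ from \cite{Drees} in three minor points. Pointwise measurability replaces separability. If $1/(2h_n)$ is not an integer, one stops all integrals after the last complete block; the proofs are unchanged, and under (R) the omitted piece contributes $O((kh_n)^{1/2})=o(1)$. If the radial cdf's are continuous only above some $u_0$ and $\min_ju_j\to\infty$, one replaces the radii in $[0,u_0]$ by independent uniform variables on that interval. In case (a) this changes the estimator with probability tending to $0$.
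\end{remark}

\section{The estimator based on ranks}

From now on $d\ge2$, $\|\cdot\|$ is an $\ell^p$-norm with $1\le p\le\infty$, and the marginal cdf's $F_{t,l}$ of $X_t$ are continuous and unknown. Let $U_t:=(1-F_{t,l}(X_{t,l}))_{l\le d}$. The extreme value dependence at time $t$ is described by the exponent measure $\Lambda_t$, the limit of $s^{-1}P\{U_t/s\in\cdot\}$ as $s\downarrow0$. We assume that $\Lambda_t$ is concentrated on $(0,\infty)^d$. Its margins are Lebesgue measure, and $\Lambda_t(sC)=s\Lambda_t(C)$. With $1/x$ taken coordinatewise, the spectral measure is
\[
 \Phi_t(A):=\Lambda_t(C_A),\qquad C_A:=\Big\{x\in(0,\infty)^d\;\Big|\;\|1/x\|>1,\ \frac{1/x}{\|1/x\|}\in A\Big\}.
\]
For the sum norm, $\Phi_t/d$ is the spectral probability measure of the standardized vector $1/U_t$.

For $i\in I_j$ let $N_{il}:=\#\{i'\in I_j\mid X_{i'l}\ge X_{il}\}$ and $N_i:=(N_{il})_{l\le d}$. We estimate $I\Phi_t(A):=\int_0^t\Phi_r(A)\,dr$ by
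\[
 \widehat{I\Phi}_t(A):=\int_0^t\hat\Phi_{j(r)}(A)\,dr,\qquad
 \hat\Phi_j(A):=\frac1k\sum_{i\in I_j}\one\{N_i/k\in C_A\}.
\]
Thus $\hat\Phi_j$ is the empirical spectral measure of \cite{EdHP,ES} for block $j$. The population version of $N_i/k$ and its mean measure are
\[
 x_i:=\Big(\frac1k\sum_{i'\in I_j}\big(1-F_{i'/n,l}(X_{il})\big)\Big)_{l\le d},\qquad
 \mu_j:=\frac1k\sum_{i\in I_j}P\{x_i\in\cdot\}.
\]
Let $\bar\Lambda_j$ be the average of $\Lambda_t$ over the $j$th time interval. Call a set \emph{monotone} if its indicator is, in each coordinate, either everywhere nondecreasing or everywhere nonincreasing. We need the following conditions.
\begin{description}
\item[(M)] For some $K$ and all $A\in\cA$, the cone $\{v\in(0,\infty)^d\mid v/\|v\|\in A\}$ is a Boolean combination of at most $K$ monotone Borel sets.
\item[(S)] $\Lambda_t$ has a density $\lambda_t(x)$ that is jointly measurable and $C^2$ in $x$. For some $c\in(0,1]$ and all multi-indices $|\nu|\le2$,
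\[
 |x^\nu\partial^\nu\lambda_t(x)|\le K\omega(x),\qquad \omega(x):=\frac{x_\wedge}{x_1\cdots x_d}\Big(\frac{x_\wedge}{x_\vee}\Big)^c .
\]
\item[(BR)] For every $T>0$, the total variation norm of $\mu_j-\bar\Lambda_j$ on $\{x_\wedge\le T\}$ is $o(m^{-1/2})$ uniformly in $j$, and $\max_iP\{(x_i)_\wedge\le T\}\to0$.
\item[(IR)] $\sup_{t,A}\big|\int_0^t(\bar\Lambda_{j(r)}-\Lambda_r)(C_A)\,dr\big|=o(m^{-1/2})$.
\end{description}
Conditions (A) and (M) hold for the measure determining class of sets $\{\theta\mid\theta\le s\}$, $s\in[0,1]^d$, and for intersections of the sphere with a bounded number of half-spaces through the origin. The sets may touch the faces of the orthant. A bias condition in total variation, as in (BR), is also used in the bivariate iid theory \cite{ES,LS}.

For a $C^1$ function $g$ and a Borel set $C$, define
\[
 \psi_l[g,C](s):=\int(\one_Cg)(x)\big|_{x_l=s}\,dx_{-l}+\int_{C\cap\{x_l\ge s\}}\partial_lg(x)\,dx,
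\]
\[
 \psi[g,C](x):=\one_C(x)-\sum_{l=1}^d\psi_l[g,C](x_l),\qquad
 \sigma_t(A,A'):=\int\psi[\lambda_t,C_A]\,\psi[\lambda_t,C_{A'}]\,d\Lambda_t .
\]
The terms $\psi_l$ account for the estimation of the margins.

\begin{theorem}\label{thm:rank}
Assume (A), (M), (S), (BR) and (IR). If $J\to\infty$, $k\to\infty$ and
\begin{equation}\label{eq:range}
 J\log^2k=o(k),
\end{equation}
then $Z_n^R(t,A):=m^{1/2}(\widehat{I\Phi}_t(A)-I\Phi_t(A))$ converges weakly on $[0,1]\times\cA$ to a tight centered Gaussian process $Z^R$ with covariance $\int_0^{s\wedge t}\sigma_r(A,A')\,dr$.
\end{theorem}

\begin{corollary}\label{cor:iid}
Let the observations be iid in any dimension $d\ge2$, and let $J=1$, $k\to\infty$ and $k=o(n)$. Under (A), (M), (S) and (BR), the process $k^{1/2}(\hat\Phi_1(A)-\Phi_1(A))_{A\in\cA}$ converges weakly to a tight centered Gaussian process with covariance $\sigma_1$.
\end{corollary}

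Condition \eqref{eq:range} is exact, including the power of the logarithm. The obstruction is that an observation can have the same rank in two coordinates.

\begin{theorem}\label{thm:sharp}
Let the observations be iid, and assume $k\to\infty$, (BR), and (S) with a positive density. Let $A_0:=\{\theta\mid\theta_1=\theta_2\}$. If $\liminf J\log^2k/k>0$, then $P\{Z_n^R(1,A_0)>c_0\}\to1$ for some $c_0>0$.
\end{theorem}

The set $A_0$ satisfies (M), and $Z^R(1,A_0)=0$. By passing to subsequences we see that, for such data and any class containing $A_0$, \eqref{eq:range} is necessary in Theorem \ref{thm:rank}.

Finally, we verify the conditions in a model in which both the copula and the margins change, and each component has its own tail index.

\begin{proposition}\label{prop:ex}
Let $X_t$ have the extreme value copula with exponent measure $\Lambda_t$. Assume (S) and $|x^\nu\partial^\nu(\lambda_s-\lambda_t)(x)|\le K|s-t|\omega(x)$ for $|\nu|\le1$. Let the margins be Fr\'echet, with shape and scale parameters that are positive Lipschitz functions of $t$. Then (BR), (IR) and \eqref{eq:range} hold if
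\[
 m=o(n^{c/(1+c)}),\qquad m^{1/4}\log n=o(J),\qquad J\log m=o(m^{1/2}).
\]
\end{proposition}

For instance, the Gumbel copula with parameter $\vartheta>1$ has
\[
 \lambda(x)=\prod_{i=1}^{d-1}(i\vartheta-1)\cdot(x_1\cdots x_d)^{\vartheta-1}\Big(\sum_lx_l^\vartheta\Big)^{1/\vartheta-d}
 \lesssim\frac{x_\wedge}{x_1\cdots x_d}\Big(\frac{x_\wedge}{x_\vee}\Big)^{\vartheta-1}.
\]
Applying $x_l\partial_l$ produces bounded factors, and applying $\partial_\vartheta$ produces a factor $O(1+\log(x_\vee/x_\wedge))$. Hence any Lipschitz function $\vartheta(t)>1$ is covered, for every $c\le 1$ with $c<\min_t\vartheta(t)-1$.

\section{Testing for a constant dependence structure}

To test whether $\Lambda_t$ is constant, let $T_n:=m^{1/2}\sup_{t,A}|\widehat{I\Phi}_t(A)-t\widehat{I\Phi}_1(A)|$. The covariance $\sigma_t$ need not be estimated. We use a multiplier method (compare \cite{BD}) with one multiplier per block. For iid random signs $\eps_j$, independent of the data, put
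\[
 Z_n^*(t,A):=m^{1/2}\int_0^t\eps_{j(r)}\big(\hat\Phi_{j(r)}(A)-\widehat{I\Phi}_1(A)\big)\,dr,\qquad
 T_n^*:=\sup_{t,A}|Z_n^*(t,A)-tZ_n^*(1,A)|.
\]
Let $T_n^{*1},\dots,T_n^{*N}$ be computed from $N$ independent sequences of signs, with $N$ fixed.

\begin{corollary}\label{cor:test}
Assume the conditions of Theorem \ref{thm:rank}.
\begin{enumerate}
\item[(i)] If $\Lambda_t$ is constant, then $(T_n,T_n^{*1},\dots,T_n^{*N})$ converges in law to a vector of iid copies of $\sup_{t,A}|Z^R(t,A)-tZ^R(1,A)|$.
\item[(ii)] If $I\Phi_t(A)\ne tI\Phi_1(A)$ for some $t$ and $A\in\cA$, then $T_n^*/T_n\to0$ in probability.
\end{enumerate}
\end{corollary}

The test that rejects when $T_n$ is among the $r$ largest of these $N+1$ numbers is therefore consistent. If the limit law in (i) is continuous, its asymptotic level is $r/(N+1)$.

\section{Outlook}

Our results do not cover serially dependent observations. Condition (S) excludes spectral mass on the faces of the orthant. It also asks for more smoothness than \cite{EdHP,ES}, so Corollary \ref{cor:iid} is new for $d\ge3$ but does not contain the bivariate theorems. We do not know whether a bias correction can extend the rank-based method beyond the range \eqref{eq:range}.

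\section{Proofs}

\subsection{A limit theorem for random signed measures}

We use two results from \cite{vdVW}. By Theorem 2.6.4 there, the $L_1(Q)$-covering numbers of a VC class are at most $K\epsilon^{-V}$ for $0<\epsilon<1$, with $K$ and $V$ independent of the probability measure $Q$. Theorem 2.11.1 concerns independent, suitably measurable processes $Z_{ni}$ on a totally bounded space with semimetric $\varrho$. Suppose that their supremum norms satisfy Lindeberg's condition and that, for every $\delta_n\downarrow0$,
\[
 \sup_{\varrho(f,g)<\delta_n}\sum_iE(Z_{ni}(f)-Z_{ni}(g))^2\to0,\qquad
 \int_0^{\delta_n}\sqrt{\log N(\epsilon,d_n)}\,d\epsilon\to0\ \text{ in probability}.
\]
Here $N(\epsilon,d_n)$ is the covering number for $d_n^2(f,g):=\sum_i(Z_{ni}(f)-Z_{ni}(g))^2$. Then $\sum_i(Z_{ni}-EZ_{ni})$ is asymptotically $\varrho$-equicontinuous, and it converges weakly if its covariances converge.

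Let $G_j$ be the cdf of the uniform law on $((j-1)/J,j/J]$.

\begin{lemma}\label{lem:clt}
Let $\cC$ be a pointwise measurable VC class and $\nu$ a finite measure. For each $n$, let $\pi_{ji}$ be finitely many independent random signed measures with total variation norms $Y_{ji}$. Put
\[
 W_n(t,C):=\sum_{j=1}^JG_j(t)\sum_i\big(\pi_{ji}(C)-E\pi_{ji}(C)\big).
\]
Assume that the covariances of $W_n$ converge and that
\begin{enumerate}
\item[(a)] $\max_j\sum_iEY_{ji}^2=O(1/J)$ and $\sum_{j,i}EY_{ji}^3\to0$;
\item[(b)] $\lim_{\delta\downarrow0}\limsup_n\sup_{\nu(C\triangle C')<\delta}\sum_{j,i}E(\pi_{ji}(C)-\pi_{ji}(C'))^2=0$.
\end{enumerate}
Then $W_n$ is asymptotically equicontinuous for $\varrho:=|s-t|+\nu(C\triangle C')$, and it converges weakly to a tight centered Gaussian process.
\end{lemma}

\begin{proof}
The index set is totally bounded by the VC property, and (a) gives Lindeberg's condition. Increments in time contribute $\sum_j|G_j(t)-G_j(s)|\,O(1/J)=O(|t-s|)$ to the second moments, and increments in $C$ are controlled by (b). The sets $[0,t]\times C$ form a VC class. The distance $d_n^2$ between two of them is at most the mass of their symmetric difference under $\sum_{j,i}Y_{ji}\,dG_j\otimes|\pi_{ji}|$. This measure has total mass $\sum Y_{ji}^2=O_P(1)$. Hence $N(\epsilon,d_n)\le K(1+\epsilon^{-2}\sum Y_{ji}^2)^V$, which gives the entropy condition.
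\end{proof}

\subsection{Proofs to Section 2}

\begin{proof}[Proof of Theorem \ref{thm:raw}]
Fix $E\subset I_j$ with $|E|=k$, and let $R^*:=\max_{i\in I_j\setminus E}R_i$. Then $\{E_j=E\}=\{R_i>R^*\text{ for all }i\in E\}$, and $\hat u_j=R^*$ on this event. Since $R^*$ is independent of $(X_i)_{i\in E}$,
\[
 P\{E_j=E,\ \hat u_j\in du,\ \Theta_i\in A_i\text{ for }i\in E\}
 =\prod_{i\in E}Q_i(u,A_i)\cdot P\{E_j=E,\ \hat u_j\in du\}.
\]
So, given $\mathcal G:=\sigma(E_j,\hat u_j\mid j\le J)$, the $m$ selected angles are independent with laws $Q_i(\hat u_j,\cdot)$. Conditionally on $\mathcal G$, the process $W_n:=Z_n-B_n$ therefore has the form of Lemma \ref{lem:clt}, with $\pi_{ji}=m^{-1/2}\delta_{\Theta_i}$ for $i\in E_j$.

Condition (a) of the lemma is trivial. The sum in (b) equals $\int_0^1\bar S_{j(r)}(A\triangle A')\,dr$, which is at most $IS_1(A\triangle A')+D_n$. The conditional covariance is
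\[
 \frac1m\sum_jG_j(s)G_j(t)\sum_{i\in E_j}\big(Q_i(\hat u_j,A\cap A')-Q_i(\hat u_j,A)Q_i(\hat u_j,A')\big),
\]
which is within $3D_n+O(1/J)$ of the covariance of $Z$. Choose constants $\eta_n\to0$ with $P\{D_n\le\eta_n\}\to1$. The lemma, with $\nu=IS_1$, applies along every sequence of values of the conditioning variables for which $D_n\le\eta_n$. Thus $W_n\Rightarrow Z$ conditionally on $\mathcal G$, in probability. This proves (i) and the sufficiency in (ii).

Conversely, let $Z_n\Rightarrow Z$. Fix $(t,A)$ and let $v$ be the variance of $Z(t,A)$. As $B_n$ is $\mathcal G$-measurable,
\[
 Ee^{\mathrm izZ_n(t,A)}=e^{-z^2v/2}\,Ee^{\mathrm izB_n(t,A)}+o(1),\qquad z\in\R.
\]
Hence $B_n(t,A)\to0$ in probability. The paths of $Z$ are uniformly $\varrho$-continuous, so $Z_n$, and with it $B_n=Z_n-W_n$, is asymptotically $\varrho$-equicontinuous. The convergence of $B_n$ is therefore uniform.

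For (iii), note that $EB_n=EZ_n$ and that $ED_n\to0$, since $D_n\le1$. Apply Lemma \ref{lem:clt} to $B_n-EB_n$, with one measure $(k/J)^{1/2}\bar S_j$ per block. For bounded $k$, (a) holds, the sum in (b) is at most $k(IS_1(A\triangle A')+ED_n)$, and all variances are at most $kED_n$. So $B_n-EB_n\Rightarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:raw}]
Since $\sup|B_n|\le m^{1/2}D_n$, it suffices to show that $ED_n=o(m^{-1/2})$.

(a) Chernoff's bounds and the last part of \eqref{eq:drees} give $P\{|\hat u_j/u_j-1|>\eps\}\le2e^{-c_0k}$. Hence $ED_n\le O(\bar q_n)+o(m^{-1/2})+2e^{-c_0k}$. The last term is $o(m^{-1/2})$ because $\log J=o(k)$.

(b) If $\bar F_j(\hat u_j)>yk/|I_j|$, then at most $k$ radii exceed a level that has $yk$ expected exceedances. For $y\ge2$ this has probability at most $e^{-y/8}$. Thus $E\bar F_j(\hat u_j)^\rho\lesssim(m/n)^\rho$, and $ED_n\lesssim(m/n)^\rho+J^{-1}\sum_jo_j$.
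\end{proof}

\subsection{Proofs to Section 3}

We first study a single block, with $k\to\infty$, under (S) and (BR). We bound the bias in Proposition \ref{prop:mean} and obtain a linearization in Proposition \ref{prop:lin}. The blocks are then combined. Drop the index $j$, and write $b:=|I_j|$, $\Lambda:=\bar\Lambda_j$ with density $\lambda$, $L:=\log k$ and $\Omega(dx):=\omega(x)\,dx$. Let $\Delta$ be the maximum over $j$ of the total variation norm in (BR) for $T=16d$. All bounds are uniform in the block.

The margins of $\mu$ are Lebesgue measure on $[0,b/k]$, and $b/k\to\infty$ by the second part of (BR). For each integer $r>b$, add to the points $x_i$ an independent point $(s,\dots,s)$ with $s$ uniform on $((r-1)/k,r/k)$. This affects neither the estimator nor (BR), and it makes the margins of $\mu$ Lebesgue measure on $(0,\infty)$. Put
\[
 \hat\mu:=\frac1k\sum_i\delta_{x_i},\qquad \Gamma_l(s):=\hat\mu\{x_l\le s\},\qquad \xi_l(s):=\Gamma_l(s)-s,\qquad \Gamma(x):=(\Gamma_l(x_l))_{l\le d}.
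\]
Almost surely there are no ties and $N_i/k=\Gamma(x_i)$. So $\hat\Phi_j(A)=\hat\Lambda(C_A)$, where $\hat\Lambda(C):=\hat\mu(\Gamma^{-1}C)$.

Call $C$ \emph{admissible} if $C\subset\{x\in(0,\infty)^d\mid x_\wedge<d\}$ and $C$ is a Boolean combination of a bounded number of monotone Borel sets. By (M), the sets $C_A$ are admissible. For admissible $C$ we have $\hat\Lambda(C)\le d^2$. For any $D\subset\R^d$, let $\partial_\delta D$ be the set of all $z$ such that the open cube $z+(-\delta,\delta)^d$ meets both $D$ and its complement.

\medskip\noindent\emph{Dyadic boxes.}
For $a\in\Z^d$ write $2^{-a}x:=(2^{-a_l}x_l)_{l\le d}$. Take a smooth $\chi\ge0$, supported in $[1/2,2]^d$, with $\sum_a\chi(2^{-a}x)=1$ on $(0,\infty)^d$. Put
\[
 \lambda_a(x):=\chi(2^{-a}x)\lambda(x),\qquad w_a:=2^{a_\wedge-c(a_\vee-a_\wedge)},\qquad \kappa_a:=2^{a_\wedge}k,\qquad \BB:=[1/4,4]^d .
\]
Working \emph{in box $a$} means replacing every point $x$ by $2^{-a}x$. In these coordinates the following hold.
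\begin{itemize}
\item The measure $\lambda_a(x)\,dx$ becomes $w_a\phi(x)\,dx$. By (S), $\phi$ has uniformly bounded derivatives up to order two, and it is supported in $[1/2,2]^d$. On $\BB$ we have $\Omega\lesssim w_a\vol$.
\item $\Gamma_l$ has jumps $1/k_l$, where $k_l:=2^{a_l}k\ge\kappa_a$, and still $E\Gamma_l(s)=s$.
\item Monotone sets remain monotone.
\end{itemize}
The sum of $w_a$ over all $a$ with $a_\wedge=r$ is $O(2^r)$. So, if $\sum'$ denotes summation over $2^{a_\wedge}\le4d$, and $q:=2/c$,
\begin{equation}\label{eq:sums}
\begin{gathered}
 {\sum}'w_a\kappa_a^{-\gamma}\lesssim k^{-\gamma}\quad(0\le\gamma<1),\qquad
 {\sum}'w_a(1\wedge\kappa_a^{-1})\lesssim L/k,\\
 \Omega\{x_\wedge\le s\}\lesssim s,\qquad \Omega\{x_\wedge\le2d,\ x_\vee\ge k^q/2\}\lesssim1/k .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:layer}
In any box, let $C$ be admissible and $0<\delta\le1/8$. Let $\gamma_l:[1/4,4]\to[1/8,\infty)$ be nondecreasing, with $\gamma_l(s')-\gamma_l(s)\ge2\delta$ whenever $s'-s\ge\delta'$. Then $\vol\{x\in\BB\mid\gamma(x)\in\partial_\delta C\}\lesssim\delta'$. In particular, $\vol(\BB\cap\partial_\delta C)\lesssim\delta$ for all $\delta>0$.
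\end{lemma}

\begin{proof}
It suffices to treat one monotone set $M$. Let $e\in\{-1,1\}^d$ be a direction in which its indicator is nondecreasing in every coordinate. Suppose that $x,x+te\in\BB$ with $t\ge\delta'$. If the $\delta$-cube around $\gamma(x)$ meets $M$, then the $\delta$-cube around $\gamma(x+te)$ lies in $M$. So the set in question meets each line of direction $e$ in a set of length $O(\delta')$. Apply Fubini's theorem.
\end{proof}

For a function $F$ on $\R^d$, let $F^{+\delta}(z)$ and $F^{-\delta}(z)$ be its supremum and infimum over $z+(-\delta,\delta)^d$. These functions are semicontinuous.

\begin{lemma}\label{lem:key}
In box $a$, let $F\ge0$ be Borel and $\delta:=4d/\kappa_a$. With all integrals over $(0,\infty)^d$,
\[
 \int F^{-\delta}(x)\,dx\le E\int F(\Gamma(x))\,dx\le\int F^{+\delta}(x)\,dx .
\]
\end{lemma}

\begin{proof}
Put $\delta_0:=2/\kappa_a$ and
\[
 H_l(F):=\int F\big(x_1,\dots,x_l,\Gamma_{l+1}(x_{l+1}),\dots,\Gamma_d(x_d)\big)\,dx .
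\]
Write $H_{l-1}(F)=\int_0^\infty h(s;F,\Gamma)\,ds$, where $h$ is the integral over $x_{-l}$ with $x_l=s$. Let $x_i'$ be an independent copy of $x_i$, and let $\Gamma^{(i)}$ be computed with $x_i'$ in place of $x_i$. Each component of $\Gamma^{(i)}$ differs from that of $\Gamma$ by at most $1/\kappa_a$. Since the laws of the $x_{il}'$ add up to $k_l$ times Lebesgue measure,
\[
 EH_{l-1}(F)=\frac1{k_l}\sum_iEh(x_{il}';F,\Gamma)
 \le\frac1{k_l}\sum_iEh(x_{il}';F^{+\delta_0},\Gamma^{(i)})
 =\frac1{k_l}E\sum_ih(x_{il};F^{+\delta_0},\Gamma).
\]
As $i$ varies, $\Gamma_l(x_{il})$ takes each of the values $1/k_l,2/k_l,\dots$ exactly once. The last sum is thus a Riemann sum in the $l$th argument, and the right-hand side is at most $EH_l(F^{+2\delta_0})$. Iterating over $l=1,\dots,d$ gives the upper bound. The lower bound follows in the same way with infima.
\end{proof}

In box $a$, let $\zeta:=\max_l\sup_{s\le4}|\xi_l(s)|$. Symmetrization, followed by Doob's inequality for the random signs arranged in the order of the $x_{il}$, gives $E\zeta^2\lesssim1/\kappa_a$. On $\BB$ we have $\phi(x)=\phi(\Gamma(x))-\sum_l\xi_l(x_l)\partial_l\phi(x)+O(\zeta^2)$. Hence, for any Borel set $D$ and $F:=\one_D\phi$,
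\begin{equation}\label{eq:taylor}
\begin{split}
 V(D):=\int\one_D(\Gamma(x))\phi(x)\,dx
 ={}&\int_\BB F(\Gamma(x))\,dx-\sum_l\int_D\xi_l(x_l)\partial_l\phi(x)\,dx\\
 &+O\big(\zeta^2+\zeta\vol(\BB\cap\partial_{2\zeta}D)\big).
\end{split}
\end{equation}

\begin{proposition}\label{prop:mean}
Uniformly over admissible sets, $|E\hat\Lambda(C)-\Lambda(C)|\lesssim\Delta+L/k$.
\end{proposition}

\begin{proof}
Let $C^\pm$ be the sets with indicators $(\one_C)^{\pm2/k}$ in the original coordinates. Outside an event of probability $O(e^{-c_0k})$ we have $\Gamma_l(2d)\ge d+1$ for all $l$, and then $\Gamma(x)\in C^+$ implies $x_\wedge<2d$. So, at the cost of $O(e^{-c_0k})$, we may count only the points with $(x_i)_\wedge<2d$. Replacing $x_i$ by an independent copy, as in the last proof, shows that the expected count divided by $k$ lies between the two numbers $E\mu\{x\mid x_\wedge<2d,\ \Gamma(x)\in C^\pm\}$. On $\{x_\wedge<2d\}$ we have $\lambda=\sum'\lambda_a$. Therefore these numbers equal
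\[
 {\sum}'w_aEV(C^\pm)+O(\Delta+e^{-c_0k}),
\]
where each $V$ is evaluated in its own box. By \eqref{eq:sums}, it suffices to show that $|EV(D)-\int_C\phi|\lesssim1/\kappa$ for $D=C^\pm$ and $\kappa:=\kappa_a\ge16d$.

In box $a$ we have $D\triangle C\subset\partial_{2/\kappa}C$ and $\partial_\delta D\subset\partial_{\delta+2/\kappa}C$. By Lemma \ref{lem:layer}, $\int_D\phi=\int_C\phi+O(1/\kappa)$ and $\vol(\BB\cap\partial_\delta D)\lesssim\delta+1/\kappa$. So the remainder in \eqref{eq:taylor} has mean $O(1/\kappa)$, and the sum over $l$ has mean $0$.

For $x\notin\BB$, Chernoff's bounds give $P\{\Gamma(x)\in[1/2,2]^d\}\le e^{-c_0\kappa(1\vee x_\vee)}$. The first integral in \eqref{eq:taylor} may thus be extended to $(0,\infty)^d$, which changes its mean by $O(1/\kappa)$. By Lemma \ref{lem:key} with $\delta=4d/\kappa$, this mean then differs from $\int_D\phi$ by at most
\[
 \int(F^{+\delta}-F^{-\delta})\lesssim\delta+\vol(\BB\cap\partial_\delta D)\lesssim1/\kappa .\qedhere
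\]
\end{proof}

Let $\cR$ be the set of all $a$ with $L^2/k\le2^{a_\wedge}\le4d$ and $2^{a_\vee}\le k^q$. It has $O(L^d)$ elements. Put
\[
 \tilde\lambda:=\sum_{a\in\cR}\lambda_a,\qquad e_n:=\Delta+k^{-1/2-1/(10d)} .
\]

\begin{proposition}\label{prop:lin}
For every $\beta>0$ there is a $K$ such that, for large $n$ and each admissible $C$,
\[
 \mathrm{Rem}(C):=\hat\Lambda(C)-\Lambda(C)-\int\psi[\tilde\lambda,C]\,d(\hat\mu-\mu)
\]
satisfies $P\{|\mathrm{Rem}(C)|>Ke_n\}\le k^{-\beta}$.
\end{proposition}

\begin{proof}
We say that an event is \emph{likely} if its constants can be chosen so that it fails with probability at most any prescribed power of $1/k$. Apply Bernstein's inequality to intervals with endpoints in $\Z/k$, and use monotonicity. This shows that it is likely that $|\int_Id\xi_l|\lesssim(|I|L/k)^{1/2}+L/k$ for all $l$ and all intervals $I\subset[0,4k^q]$. We work on this event. In a box $a\in\cR$, with $\epsilon=\epsilon_a:=(L/\kappa_a)^{1/2}\le L^{-1/2}$, it gives
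\begin{equation}\label{eq:osc}
 \Big|\int_Id\xi_l\Big|\lesssim\epsilon|I|^{1/2}+\epsilon^2\qquad\text{for all intervals }I\subset[0,4].
\end{equation}
In particular, $\zeta\lesssim\epsilon$. Moreover, $\Gamma^{-1}C\subset\{x_\wedge<2d\}$ in the original coordinates. Let $\mathcal N$ be the part of $\{x_\wedge<2d\}$ on which $x_\wedge\le2L^2/k$ or $x_\vee\ge k^q/2$. By \eqref{eq:sums}, $\Omega(\mathcal N)\lesssim L^2/k$. By Bernstein's inequality it is likely that $\hat\mu(\mathcal N)+\mu(\mathcal N)\lesssim e_n$.

\smallskip\noindent\emph{Step 1: the random set term.}
In a box $a\in\cR$, let $F=\one_C\phi$ and let $H_l:=H_l(F)$ be as in the proof of Lemma \ref{lem:key}. The integrands of all $H_l$ vanish outside $\BB$. Put
\[
 g_l(z):=\int F\big(x_1,\dots,x_{l-1},z,\Gamma_{l+1}(x_{l+1}),\dots,\Gamma_d(x_d)\big)\,dx_{-l},\qquad
 g_l^0(z):=\int F(x)\big|_{x_l=z}\,dx_{-l}.
\]
Along a line parallel to an axis, $\one_C$ changes its value a bounded number of times. So $g_l$ and $g_l^0$ have uniformly bounded variation, and
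\[
 \int g_l(\Gamma_l(s))\,d\Gamma_l(s)=\frac1{k_l}\sum_{r\ge1}g_l(r/k_l)=H_l+O(1/\kappa_a).
\]
Since $H_{l-1}=\int g_l(\Gamma_l(s))\,ds$, it follows that
\[
 H_{l-1}-H_l=-\int g_l^0\,d\xi_l-\int u\,d\xi_l+O(\epsilon^2),\qquad u:=g_l\circ\Gamma_l-g_l^0 .
\]
The function $u$ has uniformly bounded variation and vanishes outside $[1/4,4]$. By Lemma \ref{lem:layer}, $\int|u|\lesssim\zeta+\vol(\BB\cap\partial_{2\zeta}C)\lesssim\epsilon$. Divide $[1/4,4]$ into intervals $I$ of length comparable to $\epsilon$. By \eqref{eq:osc} and integration by parts,
\[
 \Big|\int_Iu\,d\xi_l\Big|\lesssim\epsilon^{3/2}\Big(\frac1{|I|}\int_I|u|+\text{variation of $u$ on $I$}\Big).
\]
Summing over $I$ gives $|\int u\,d\xi_l|\lesssim\epsilon^{3/2}$. Now sum over $l$, insert the result into \eqref{eq:taylor}, and write $\xi_l(x_l)=\int_{s\le x_l}d\xi_l(s)$. We obtain
\[
 V(C)=\int_C\phi-\sum_l\int\psi_l[\phi,C]\,d\xi_l+O(\epsilon^{3/2}).
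\]
After multiplication by $w_a$, the $l$th linear term equals $\int\psi_l[\lambda_a,C]\,d\xi_l$ in the original coordinates. By \eqref{eq:sums}, $\sum_{a\in\cR}w_a\epsilon_a^{3/2}\lesssim(L/k)^{3/4}$. Since $\tilde\lambda=\lambda$ on $\{x_\wedge<2d\}\setminus\mathcal N$, we conclude that
\begin{equation}\label{eq:step1}
 \mu(\Gamma^{-1}C)=\Lambda(C)-\sum_l\int\psi_l[\tilde\lambda,C]\,d\xi_l+O(e_n).
\end{equation}

\smallskip\noindent\emph{Step 2: the empirical term.}
In each box $a\in\cR$, divide $[1,2)^d$ into $M^d$ congruent half-open cubes $\Pi$, where $M:=\lceil k^{1/(4d)}\rceil$. In the original coordinates these cells are disjoint, lie in $\{x_\wedge\le16d\}$ and cover $\{x_\wedge<2d\}\setminus\mathcal N$. Their number is $O(L^dk^{1/4})$.

Return to box $a$, and let $\tau_\Pi$ be the value of $\Gamma(x)-x$ at the lower corner of $\Pi$. It lies in a deterministic set with $k^{O(1)}$ elements. By \eqref{eq:osc}, every coordinate of $\Gamma(x)-x-\tau_\Pi$ is smaller in modulus than $\delta:=K(\epsilon M^{-1/2}+\epsilon^2)$ on $\Pi$. For each possible value $\tau$, define the deterministic sets
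\[
 D^\pm_{\Pi,\tau}:=\{x\in\Pi\mid(\one_C)^{\pm\delta}(x+\tau)=1\}.
\]
By Bernstein's inequality and a union bound, it is likely that, for all $a$, $\Pi$, $\tau$ and both signs,
\begin{equation}\label{eq:bern}
 \big|(\hat\mu-\mu)(D^\pm_{\Pi,\tau})-(\hat\mu-\mu)(C\cap\Pi)\big|
 \lesssim\Big(\frac Lk\,\mu\big(D^\pm_{\Pi,\tau}\triangle(C\cap\Pi)\big)\Big)^{1/2}+\frac Lk .
\end{equation}
Take $\tau=\tau_\Pi$ and write $D_\Pi^\pm$ for the resulting sets. Then $D_\Pi^-\subset\Pi\cap\Gamma^{-1}C\subset D_\Pi^+$, and
\[
 D_\Pi^\pm\triangle(C\cap\Pi)\subset\Pi\cap\partial_{K\epsilon}C,\qquad
 D_\Pi^+\setminus D_\Pi^-\subset\{x\in\Pi\mid\Gamma(x)\in\partial_{2\delta}C\}.
\]
By Lemma \ref{lem:layer} and \eqref{eq:sums}, the first sets have total $\mu$-mass $O(\Delta+(L/k)^{1/2})$, summed over all cells of all boxes. By the Cauchy--Schwarz inequality, the sum of the bounds \eqref{eq:bern} is therefore of order
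\[
 \Big(L^{d+1}k^{-3/4}\big(\Delta+(L/k)^{1/2}\big)\Big)^{1/2}+L^{d+1}k^{-3/4}\lesssim e_n .
\]
Next, \eqref{eq:osc} yields $\Gamma_l(s')-\Gamma_l(s)\ge(s'-s)/2-K\epsilon^2$ for $s<s'\le4$. So Lemma \ref{lem:layer} applies with $\gamma=\Gamma$, radius $2\delta$ and $\delta'\lesssim\delta$. It gives
\[
 \sum_\Pi\mu(D_\Pi^+\setminus D_\Pi^-)\lesssim\Delta+\sum_{a\in\cR}w_a(\epsilon_aM^{-1/2}+\epsilon_a^2)
 \lesssim\Delta+L^{1/2}k^{-1/2-1/(8d)}+L^2/k\lesssim e_n .
\]
Together with the bound on $\mathcal N$, these estimates show that $(\hat\mu-\mu)(\Gamma^{-1}C)=(\hat\mu-\mu)(C)+O(e_n)$. Adding \eqref{eq:step1} proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank} and Corollary \ref{cor:iid}]
Restore the block index, and index all processes by the VC class $\cC:=\{C_A\mid A\in\cA\}$. Put
\[
 W_n(t,C):=m^{1/2}\int_0^t\int\psi[\tilde\lambda_{j(r)},C]\,d(\hat\mu_{j(r)}-\mu_{j(r)})\,dr .
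\]
We show that $W_n\Rightarrow Z^R$ and that $Z_n^R-W_n$ is uniformly negligible.

\smallskip\noindent\emph{Convergence of $W_n$.}
Let $\bar\psi(s):=1+\log(1/s)$ for $s\le1$ and $\bar\psi(s):=s^{-1-c/2}$ for $s>1$. Summing $w_a$ over all $a$ with a given $a_l$ shows that the integral of $\omega\one\{x_\wedge<d\}$ over $x_{-l}$, at $x_l=s$, is $O(1\wedge s^{-1-c/2})$. Hence, for $g=\tilde\lambda_j$ or $g=\lambda_r$, the map $C\mapsto\psi_l[g,C](s)$ is a signed measure on $\{x_\wedge<d\}$ of total variation $O(\bar\psi(s))$. Likewise, $C\mapsto\psi[g,C](x)$ has total variation $O(\Psi(x))$, where $\Psi(x):=\sum_l\bar\psi(x_l)$.

The integrals $\int\Psi^\gamma$, $\gamma\ge1$, are bounded uniformly over all measures with Lebesgue margins. By the Cauchy--Schwarz inequality, uniformly over the same measures,
\begin{equation}\label{eq:ui}
 \int\Psi^2\,\one\{x_\wedge\notin[1/T,T]\}\to0\qquad\text{as }T\to\infty .
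\end{equation}
Fubini's theorem gives $\int|\psi_l[g,D]|\,ds\le\int_D(|g|+x_l|\partial_lg|)\,dx$. For functions bounded by a multiple of $\bar\psi$, another application of Cauchy--Schwarz turns this into
\begin{equation}\label{eq:l2}
 \int\psi_l[g,D]^2\,ds\lesssim\Big(\int_D(|g|+x_l|\partial_lg|)\,dx\Big)^{1/2}.
\end{equation}
We apply Lemma \ref{lem:clt} with $\pi_{ji}(C)=m^{-1/2}\psi[\tilde\lambda_j,C](x_i)$. Only finitely many of these measures are nonzero, since $\tilde\lambda_j$ has bounded support. Condition (a) follows from the moment bounds on $\Psi$. By \eqref{eq:l2}, the sum in (b) is $O(\Delta+\Omega(C\triangle C')^{1/2})$, so (b) holds with $\nu$ the restriction of $\Omega$ to $\{x_\wedge<d\}$.

Abbreviate $\tilde\psi_j:=\psi[\tilde\lambda_j,C]$ and $\tilde\psi_j':=\psi[\tilde\lambda_j,C']$. The covariance of $W_n$ is $\int_0^{s\wedge t}v_{j(r)}\,dr+O(1/J)$, where
\[
 v_j:=\int\tilde\psi_j\tilde\psi_j'\,d\mu_j-\frac1k\sum_iE\tilde\psi_j(x_i)\,E\tilde\psi_j'(x_i).
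\]
We have $(E\Psi(x_i))^2\le2P\{(x_i)_\wedge\le T\}E\Psi^2(x_i)+2E\Psi^2(x_i)\one\{(x_i)_\wedge>T\}$. So the last sum in $v_j$ tends to $0$ uniformly in $j$, by (BR) and \eqref{eq:ui}.

For fixed $x$, the block averages of $r\mapsto\lambda_r(x)$ and $r\mapsto\partial_l\lambda_r(x)$ converge in $L_1[0,1]$. Moreover, $\sum_{a\in\cR}\chi(2^{-a}\cdot)$ eventually equals $1$ near each point of $\{x_\wedge<d\}$. By dominated convergence and \eqref{eq:l2}, applied with $g=\tilde\lambda_{j(r)}-\lambda_r$, we may replace $\tilde\lambda_{j(r)}$ by $\lambda_r$ in the covariance. By \eqref{eq:ui}, (BR) and dominated convergence, we may then replace $\mu_{j(r)}$ by $\Lambda_r$. The limit is $\int_0^{s\wedge t}\sigma_r\,dr$, and hence $W_n\Rightarrow Z^R$.

\smallskip\noindent\emph{The remainder.}
By Sauer's lemma and the VC covering bound, there is a subclass $\cC_n\subset\cC$ with $k^{O(1)}$ elements and the following property. For each $C\in\cC$, some $C'\in\cC_n$ contains the same points of $k^{-1}\Z^d\cap(0,k^q]^d$ as $C$ and satisfies $\Omega(C\triangle C')\le1/k$. Then $|\hat\Lambda_j(C)-\hat\Lambda_j(C')|\le\hat\Lambda_j\{x_\wedge<d,\ x_\vee>k^q\}$. The last set is admissible, so Proposition \ref{prop:mean} and \eqref{eq:sums} give
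\[
 E\sup_{t,C}|Z_n^R(t,C)-Z_n^R(t,C')|\lesssim m^{1/2}(\Delta+L/k).
\]
This tends to $0$ by (BR) and \eqref{eq:range}, because $m^{1/2}L/k=(JL^2/k)^{1/2}$. Since $W_n$ is asymptotically equicontinuous, it suffices to consider $C\in\cC_n$. By (IR) and linear interpolation in $t$, it remains to show that
\begin{equation}\label{eq:rem}
 \frac{m^{1/2}}J\max_{J'\le J,\ C\in\cC_n}\Big|\sum_{j\le J'}\mathrm{Rem}_j(C)\Big|\to0\quad\text{in probability.}
\end{equation}
By Proposition \ref{prop:mean}, the means $E\,\mathrm{Rem}_j(C)$ contribute $O(m^{1/2}(\Delta+L/k))=o(1)$.

Apply Proposition \ref{prop:lin} with $\beta\ge4$ so large that $J|\cC_n|k^{-\beta}\to0$; this is possible as $J\le k$ eventually. With probability tending to $1$, all $\mathrm{Rem}_j(C)$ coincide with their truncations $\mathrm{Rem}_j(C)\one\{|\mathrm{Rem}_j(C)|\le Ke_n\}$. Since $E\,\mathrm{Rem}_j(C)^2=O(1)$, truncation changes the means by $O(k^{-\beta/2})=o(m^{-1/2})$. The truncated variables are independent over $j$. By Hoeffding's inequality with a union bound, and by the trivial bound $2JKe_n$, the maximum of their centered partial sums is $O_P(e_n\min(J,(JL)^{1/2}))$. Their contribution to \eqref{eq:rem} is thus
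\[
 O_P\big(m^{1/2}\Delta+L^{1/2}k^{-1/(10d)}\big)=o_P(1).
\]
This proves the theorem. The assumption $J\to\infty$ was used only to identify the limiting covariance. For iid data, $J=1$ and $s=t=1$, there is neither an interpolation error nor an averaging error, and (IR) is trivial. The corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $Y_j:=k\hat\Phi_j(A_0)$. Since $\Phi_t(A_0)=0$, we have $Z_n^R(1,A_0)=(J/k)^{1/2}\bar Y$ with $\bar Y:=J^{-1}\sum_jY_j$.

We first show that $EY_j\ge c_0L$. Every observation with $N_{i1}=N_{i2}<k$ is counted in $Y_j$. Fix $b-1$ points of the block, and let $S_{l,r}$ be the interval between their $r$th and $(r+1)$th smallest $l$th coordinates. Conditioning on these points gives
\[
 EY_j\ge k\,E\mu\Big(\bigcup_{1\le r\le k-2}\{x\mid x_1\in S_{1,r},\ x_2\in S_{2,r},\ x_\wedge\le1\}\Big).
\]
Let $R$ be a power of $2$ with $R_0\le R\le k/4$, where $R_0$ is a large constant. With probability at least $3/4$, all $S_{l,r}$ with $R\le r<2R$ and $l=1,2$ lie in $[R/(2k),3R/k]$. For each $l$, the expected number of pairs of points in $[0,3R/k]$ at distance at most $\eps/k$ is at most $6\eps R$. Take $\eps=1/200$. By Markov's inequality, with probability at least $3/4$ there are at most $R/4$ such pairs for both $l=1$ and $l=2$.

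So, with probability at least $1/2$, both intervals are longer than $\eps/k$ for at least $R/2$ values $r\in[R,2R)$. By positivity, continuity and homogeneity, the density of $(x_1,x_2)$ under $\Lambda$ is at least $c_0k/R$ on $[R/(2k),3R/k]^2$. These values of $r$ thus contribute expected $\Lambda$-mass at least $c_0/k$. Summing over $R$ gives $EY_j\ge c_0L-k\Delta$. By (BR) and the hypothesis on $J$, $k\Delta=o((k/J)^{1/2})=o(L)$, which proves the claim.

The set $C:=C_{A_0}$ is admissible, $\psi_l[\tilde\lambda,C]=0$ and $\mu(C)\le\Delta$. Proposition \ref{prop:lin} and Bernstein's inequality show that $Y_j\lesssim ke_n$ outside an event of probability $O(k^{-2})$. As $Y_j\le d^2k$, we get $EY_j^2\lesssim ke_nEY_j+1$. Hence
\[
 \frac{\operatorname{Var}\bar Y}{(E\bar Y)^2}\lesssim\frac{ke_n+1}J\lesssim L^2(e_n+1/k)\to0 .
\]
Therefore $Z_n^R(1,A_0)\ge c_0(JL^2/k)^{1/2}$ with probability tending to $1$.
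\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Condition \eqref{eq:range} follows from $J^2\log^2m=o(m)$. The supremum in (IR) is $O(J^{-2})=o(m^{-1/2})$. To prove (BR), fix $T$ and a block, and put $p:=k/b$, which is of order $m/n$. We first claim that, in total variation on $\{x_\wedge\le T\}$,
\begin{equation}\label{eq:tv}
 p^{-1}P\{U_t/p\in\cdot\}=\Lambda_t+O(p^{c/2}).
\end{equation}
We may write $U_t=1-e^{-\Xi}$, where $\Xi$ is the coordinatewise minimum of a Poisson process with intensity $\Lambda_t$. Considering the event that a single point attains all $d$ minima shows that $P\{\Xi\in dv\}\ge\lambda_t(v)\exp(-\sum_lv_l)\,dv$. Substitute $v_l=-\log(1-px_l)$, and use homogeneity and (S). On $\{px_\vee\le1/2\}$, the left-hand side of \eqref{eq:tv} then dominates $(\lambda_t(x)-Kpx_\vee\omega(x))\,dx$.

On the other hand, with $\vartheta_0:=\Lambda_t\{x_\wedge\le1\}\ge1$, its mass on $\{x_\wedge\le T\}$ is $p^{-1}(1-(1-pT)^{\vartheta_0})\le T\vartheta_0=\Lambda_t\{x_\wedge\le T\}$. The total variation distance is therefore of order $\int_{x_\wedge\le T}(px_\vee)^{c/2}\omega(x)\,dx\lesssim p^{c/2}$, as claimed.

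Next, $U_{i/n}/p=\gamma_i(x_i)$ for increasing coordinatewise maps $\gamma_i=(\gamma_{il})_l$. By the definition of $x_i$, they satisfy $b^{-1}\sum_{i\in I_j}\gamma_{il}(s)=s$. For $n^{-2}\le s\le1/(2p)$, the corresponding Fr\'echet quantiles lie between a positive constant and $n^{O(1)}$. In that range the logarithms of the marginal densities and survival functions are Lipschitz in $t$ with constant $O(\log n)$. Hence $\gamma_{il}(s)/s$ and $\gamma_{il}'(s)$ are $1+O(\epsilon)$, where $\epsilon:=J^{-1}\log n$. In particular, $P\{(x_i)_\wedge\le T\}\le2dTp\to0$.

Let $\mathcal H:=\{n^{-2}\le x_\wedge\le T,\ x_\vee\le1/(2p)\}$. By \eqref{eq:tv} for $2T$ and the monotonicity of the $\gamma_{il}$, both $\mu_j$ and $\bar\Lambda_j$ give mass $O(p^{c/2})$ to $\{x_\wedge\le T\}\setminus\mathcal H$. On $\mathcal H$, the measure $\mu_j$ is within $O(p^{c/2})$ of the measure whose density is the average over $i\in I_j$ of
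\begin{align*}
 \lambda_{i/n}(\gamma_i(x))\prod_l\gamma_{il}'(x_l)={}&\lambda_{i/n}(x)+O(\epsilon^2\omega(x))\\
 &+\sum_l\Big(\partial_l\lambda_{i/n}(x)\big(\gamma_{il}(x_l)-x_l\big)+\lambda_{i/n}(x)\big(\gamma_{il}'(x_l)-1\big)\Big).
\end{align*}
In the last sum we may replace $\lambda_{i/n}$ by the density $\bar\lambda_j$ of $\bar\Lambda_j$, at the cost of $O(\epsilon\omega/J)$. The sum then averages to zero. The average of $\lambda_{i/n}$ is $\bar\lambda_j+O(\omega/n)$. Altogether, the norm in (BR) is $O((m/n)^{c/2}+J^{-2}\log^2n)=o(m^{-1/2})$.
\end{proof}

\subsection{Proofs to Section 4}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Condition on the signs and put
\[
 \tilde Z_n(t,A):=m^{1/2}\int_0^t\eps_{j(r)}\big(\hat\Phi_{j(r)}(A)-\bar\Lambda_{j(r)}(C_A)\big)\,dr .
\]
Multiplying blocks by signs affects none of the bounds in the proof of Theorem \ref{thm:rank}. So $\tilde Z_n$ has the same linearization with signs inserted, and $\tilde Z_n\Rightarrow Z^R$.

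(i) Consider the linear terms for two different sign sequences $\eps$ and $\eps'$, one of which may be identically $1$. Under the null hypothesis their covariance is $\sigma_1(A,A')\int_0^{s\wedge t}\eps_{j(r)}\eps'_{j(r)}\,dr+o(1)$, which tends to $0$ in probability. By Lyapunov's theorem, $Z_n^R$ and the $N$ versions of $\tilde Z_n$ converge jointly to independent copies of $Z^R$. Moreover, $\tilde Z_n(t,A)-Z_n^*(t,A)=Z_n^R(1,A)\int_0^t\eps_{j(r)}\,dr=o_P(1)$ uniformly. The continuous mapping theorem gives (i).

(ii) By Theorem \ref{thm:rank}, $m^{-1/2}T_n$ converges in probability to a positive constant. On the other hand, uniformly in $(t,A)$,
\[
 m^{-1/2}Z_n^*(t,A)=\int_0^t\eps_{j(r)}\big(\Phi_r(A)-I\Phi_1(A)\big)\,dr+o_P(1).
\]
The integral has variance $O(1/J)$. It is Lipschitz for the totally bounded semimetric $|s-t|+\Omega(C_A\triangle C_{A'})$, so it tends to $0$ uniformly in probability.
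\end{proof}

\end{document}
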